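# The subcritical regime of mixing Boolean models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unions of balls whose centers and radii form a stationary point process. Under an independence assumption, Gouéré proved that a small density forces annulus crossing probabilities to vanish, and he deduced moment bounds for the clusters. We identify the whole regime in which these probabilities vanish. If the mixing coefficients of the process are summable over dyadic scales, they vanish if and only if percolation cannot be created by adding independent Poisson balls of arbitrarily small volume fraction. We assume no moment condition, no positive association and no representation by independent variables. In the plane, the logarithmic mixing exponent is optimal. We deduce sharp phase transitions for generic Poisson perturbations and for multiscale models.

## 1. Introduction and statement of the main results

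### 1.1. Introduction

Call a random union of balls *strongly subcritical* if the probability that it crosses an annulus of radii $\beta$ and $2\beta$ tends to $0$ as $\beta\to\infty$. In this regime renormalization applies and the clusters are well understood [6, 11]. The question is how much of the nonpercolating phase is strongly subcritical.

**The Poisson Boolean model.** When the radii have a finite $d$-th moment, the model is strongly subcritical at small density [8]. This extends to every density below the critical one in the following cases:

- for bounded radii (see [16]);
- in the plane [1];
- under a moment of order $5d-3$ [6];
- for all but countably many power laws [4].

In the last work, Dembin and Tassion perturb the law of the large radii. We borrow this point of view.

**Dependent models.** Theorem 1.3 of [9] treats stationary processes in which the balls of radius at most $r$ have a range of dependence of order $r$. It requires the density to be below a small constant. Related perturbative results are in [14]. Nonperturbative results have been obtained with the OSSS inequality for particular classes, such as Widom–Rowlinson models [5], Cox processes [13], Gaussian fields [15] and lattice models with independent vertex types [12]. These proofs use monotonicity properties of the measure or a description by independent variables.

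We replace the smallness condition of [9] by a necessary and sufficient condition, assuming only a logarithmic rate of mixing. We also show that such a rate cannot be dispensed with.

### 1.2. Some notation

Throughout, $d\ge2$, and $\xi$ is a point process on $\mathbb R^d\times(0,\infty)$ whose law is invariant under the translations of $\mathbb R^d$. Let $\Sigma$ be the union of the open balls $B(x,r)$ with $(x,r)\in\xi$. Let $\Sigma_{\le R}$ be the union of those with $r\le R$.

Let $S$ be the component of $0$ in $\Sigma$. We say that $\xi$ *percolates* if $S$ is unbounded with positive probability. With $\sup\varnothing=0$, set
$$M=\sup_{x\in S}\|x\|,\qquad R_0=\sup\{r:(x,r)\in\xi,\ 0\in B(x,r)\},\qquad h(r)=P(R_0>r).$$
Note that $R_0\le M$.

Let $\pi(\beta)$ be the probability that $\Sigma$ contains a path from $\partial B(0,\beta)$ to $\partial B(0,2\beta)$. Let $\pi_0(\beta)$ be the same probability for $\Sigma_{\le\beta}$. In [9], these are written $\widetilde\pi(\beta)$ and $\pi(0,\beta)$.

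We write $\xi^\nu$ for the union of $\xi$ and an independent Poisson process of intensity $dx\,\nu(dr)$. Let $\mathcal M$ be the set of measures $\nu$ on $[1,\infty)$ such that
$$\|\nu\|=\int r^d\,\nu(dr)<\infty .$$
This set is complete for the distance $\int r^d|\nu-\nu'|(dr)$.

We fix $C\ge2$. The letter $c$ denotes positive constants depending only on $d$ and $C$, which may change from line to line.

### 1.3. Boolean model induced by mixing point processes

For $K\ge1$ and $r>0$, let
$$\alpha_K(r)=\sup|P(E\cap E')-P(E)P(E')|.$$
The supremum is over Borel sets $A,A'\subset B(0,Kr)$ at distance at least $Cr$, and over events $E$ and $E'$ determined by $\xi\cap(A\times(0,r])$ and $\xi\cap(A'\times(0,r])$ respectively. For $s\ge0$, consider the following assumption.

**M$_s$.** For every $K$, $\ \sum_{j\ge0}2^{js}\alpha_K(2^j)<\infty$.

**Theorem 1.1.** *Under* M$_0$, *the following are equivalent.*

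(a) *There is $\varepsilon>0$ such that $\xi^\nu$ does not percolate for any $\nu\in\mathcal M$ with $\|\nu\|\le\varepsilon$.*

(b) *$\xi$ is strongly subcritical, that is, $\pi(\beta)\to0$ as $\beta\to\infty$.*

*If these conditions hold, and* M$_s$ *holds for some $s>0$, then $E(M^s)<\infty$ if and only if $E(R_0^s)<\infty$.*

**Remarks.**

1. The main assertion is that (a) implies (b). The other assertions follow from the method of [9].
2. Assumption M$_0$ holds if $\alpha_K(r)=O((\ln r)^{-\gamma})$ for some $\gamma>1$. The coefficients vanish in all the examples of [9]: Poisson processes, the multiscale model, and the process dominating the stable marriage (with $C=3$). For i.i.d. radii of any law, they are bounded by the strong mixing coefficients of the centers.

The phase transition is therefore sharp along a generic ray of perturbations.

**Theorem 1.2.** *Assume* M$_0$. *There is a dense $G_\delta$ set of measures $\nu\in\mathcal M$ such that $\xi^{t\nu}$ is strongly subcritical whenever*
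$$0\le t<t_c(\nu):=\sup\{u\ge 0:\ \xi^{u\nu}\text{ does not percolate}\}.$$

The next result shows that a logarithmic rate is needed. For $d=2$, the condition $\gamma>1$ cannot be improved.

**Theorem 1.3.** *Let $C=7$. There is a stationary process, with finite intensity and all radii equal to $1$, which satisfies* (a) *but not* (b), *and such that $\alpha_K(r)=O((\ln r)^{-1/(d-1)})$ for every $K$.*

Let us compare with the assumptions of [9]. There, $\xi$ has intensity $dx\,\mu(dr)$ and satisfies the following.

**B0.** If $\|x\|\ge Cr$, then $\xi\cap(B(0,r)\times(0,r])$ and $\xi\cap(B(x,r)\times(0,r])$ are independent.

**B1.** $\sup_{r>0}r^d\mu([r,\infty))\le D$.

For small $D$, Theorem 1.3 of [9] gives $M<\infty$ a.s. when $\int_1^\infty r^d\mu(dr)<\infty$, and $E(M^s)<\infty$ when $\int_1^\infty r^{d+s}\mu(dr)<\infty$. Since $h(r)\le c\int_r^\infty x^d\mu(dx)$, both statements are contained in the following one, whose conditions are exact.

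**Proposition 1.4.** *There is $D=D(d,C)>0$ such that* B0 *and* B1 *imply the following. If $R_0<\infty$ a.s., then* (a) *and* (b) *hold and, for every $s>0$, $E(M^s)<\infty$ if and only if $E(R_0^s)<\infty$. Otherwise, $\Sigma=\mathbb R^d$ a.s.*

**Remark.** We leave three questions open.

- We do not prove Theorem 1.2 for every nonzero $\nu$.
- Assumption M$_0$ concerns arbitrary pairs of sets, while B0 concerns pairs of balls. We do not know whether (a) implies (b) under B0 alone.
- For $d\ge3$, we only locate the critical mixing exponent in $[1/(d-1),1]$.

### 1.4. Multiscale percolation model

In the multiscale model, every ray is sharp. Let $\zeta$ be a stationary process, possibly empty, whose coefficients $\alpha_K(r)$ all vanish. Assume that its intensity $dx\,\mu(dr)$ satisfies $\int r^d\mu(dr)<\infty$. Let $\nu\neq0$ be a measure on $(0,\infty)$ with $\int r^d\nu(dr)<\infty$, and let $\sigma>1$. Given independent copies $\zeta_n^{t\nu}$ of $\zeta^{t\nu}$, set
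$$\xi(t)=\bigcup_{n\ge0}\sigma^{-n}\zeta_n^{t\nu},\qquad t_c=\sup\{t\ge0:\ \xi(t)\text{ does not percolate}\}.$$

**Theorem 1.5.** *For $0\le t<t_c$, the process $\xi(t)$ is strongly subcritical. Moreover, for every $s>0$, $E(M^s)<\infty$ if and only if $E(R_0^s)<\infty$.*

For empty $\zeta$, this is the model of [9, 10]. Dembin [3] proved sharpness for a variant of that Poisson model, and we use her scaling argument.

## 2. Proof of Theorem 1.1 (models induced by mixing processes)

### 2.1. Renormalization lemmas

The recursions in this subsection are adapted from [9]. Adding independent Poisson processes preserves B0. It also does not increase $\alpha_K$, as one sees by conditioning on the added points.

**Lemma 2.1.** *The probability that a ball of radius larger than $r$ meets $\overline B(0,L)$ is at most $(2+L/r)^dh(r)$. Moreover, $h(r)\le4^dP(B(0,r/2)\subset\Sigma)$.*

*Proof.* On the first event, the balls of radius larger than $r$ cover a ball of radius $r$ inside $B(0,L+2r)$. They cover each given point with probability $h(r)$. Markov's inequality, applied to the covered volume, gives the first bound.

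If $R_0>r$, then $\{y:B(y,r/2)\subset\Sigma\}$ contains a ball of radius $r/2$ inside $B(0,2r)$. The second bound follows in the same way. ∎

**Lemma 2.2.** *There is $\delta_1=\delta_1(d,C)>0$ with the following property. Assume* B0 *or* M$_0$. *Assume also that $h(r)\to0$ and $\liminf_{\beta\to\infty}\pi(\beta)<\delta_1$. Then $\xi^\nu$ is strongly subcritical for all $\nu\in\mathcal M$ of small enough norm. If $s>0$ and* B0 *or* M$_s$ *holds, then $E(M^s)<\infty$ if and only if $E(R_0^s)<\infty$.*

*Proof.* Covering a sphere by smaller balls gives
$$\pi(\beta)\le c(\beta/\beta')^{d-1}\pi(\beta')\qquad(\beta\ge2\beta').\tag{1}$$

Let $\rho\ge3C+6$ be a power of $2$. Cover the spheres of radii $\rho\beta$ and $2\rho\beta$ by at most $c$ balls $B(x,\beta)$ centered on them. A path of $\Sigma_{\le\beta}$ between the two spheres crosses an annulus of radii $\beta$ and $2\beta$ around one center on each sphere. Such a crossing depends only on $\xi\cap(B(x,3\beta)\times(0,\beta])$. With Lemma 2.1, we obtain
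$$\pi(\rho\beta)\le D_1\big(\pi(\beta)^2+g(\beta)\big),\tag{2}$$
where $D_1=D_1(d,C)$ and $g=h+\alpha_{2\rho+3}$. Under B0 we can take $g=h$.

If $\delta_1$ is small, (1) provides a power $\beta_0$ of $2$ such that $D_1\pi(\beta_0)\le1/4$ and $D_1^2g(\rho^i\beta_0)\le1/8$ for all $i\ge0$. Passing to $\xi^\nu$ increases $\pi(\beta_0)$ by at most $c(1+\beta_0)^d\|\nu\|$. It increases $h(r)$ by at most $c\int_r^\infty x^d\nu(dx)$.

For small $\|\nu\|$, the quantities $f_i=D_1\pi(\rho^i\beta_0)$ and $g_i=D_1^2g(\rho^i\beta_0)$ associated with $\xi^\nu$ thus satisfy
$$f_0\le\tfrac12,\qquad g_i\le\tfrac14,\qquad g_i\to0,\qquad f_{i+1}\le f_i^2+g_i .$$
Hence $f_i\le1/2$ for all $i$, and $f_i\to0$. By (1), $\xi^\nu$ is strongly subcritical.

Now take $\nu=0$. If $E(R_0^s)<\infty$, then $\sum\rho^{is}g_i<\infty$. For large $i$ we have $f_{i+1}\le\frac12\rho^{-s}f_i+g_i$, so $\sum\rho^{is}f_i<\infty$. Since $P(M>2\beta)\le\pi(\beta)$, the moment $E(M^s)$ is finite. The converse follows from $R_0\le M$. ∎

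In the next lemma we regard $\mathbb Z^2$ as a subset of $\mathbb Z^d$.

**Lemma 2.3.** *There are $\delta_0>0$, $K_0$ and an integer $\tau>4$, depending only on $d$ and $C$, with the following property. Let $b\ge1$. Suppose that each $y\in\mathbb Z^2$ is declared good or bad according to $\xi\cap(B(by,6\sqrt d\,b)\times(0,b])$ and to the points centered in the same ball of some independent Poisson processes. Suppose that each $y$ is bad with probability at most $\delta_0$, and that $\alpha_{K_0}(2^j)\le\delta_0$ whenever $2^j\ge b$. Then:*

1. *For $i\ge1$, with probability at least $1/2$, a nearest-neighbor good path crosses $[0,\tau^{i+1}]\times[0,\tau^i]$ lengthwise.*
2. *Under* M$_0$, *there is a.s. an infinite nearest-neighbor good path.*

*Proof.* Let $u_i$ be the supremum over $y$ of the probability that a bad $*$-path (diagonal steps allowed) joins $y+[-\tau^i,\tau^i]^2$ to the boundary of $y+[-2\tau^i,2\tau^i]^2$. Let $r_i$ be the power of $2$ in $[\tau^ib,2\tau^ib)$. For $\tau$ large, and then $K_0$ large, the covering argument used for (2) gives
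$$u_0\le9\delta_0,\qquad u_{i+1}\le c\big(u_i^2+\alpha_{K_0}(r_i)\big).$$
For small $\delta_0$, induction yields $u_i\le c\delta_0$ and $u_{i+1}\le u_i/2+c\alpha_{K_0}(r_i)$.

If the rectangle is not crossed, a bad $*$-path joins its long sides. This has probability at most $cu_{i-1}$, which proves the first item.

Under M$_0$ we have $\sum u_i<\infty$. By the Borel–Cantelli lemma, all but finitely many of these rectangles and of their transposes are crossed lengthwise. A horizontal crossing at one scale meets a vertical crossing at the next, and conversely. This gives an infinite path. ∎

### 2.2. Some further notation

A *site* is a point of $\mathbb Z^d$. Distances between sites are measured in the supremum norm $|\cdot|$. Let $A^{[r]}$ be the set of sites within distance $r$ of $A$. Put $\Lambda(z,r)=\{z\}^{[r]}$ and $\partial\Lambda(z,n)=\{y:|y-z|=n\}$.

We use random graphs with vertex set $\mathbb Z^d\times\mathbb N$, and say that $(z,i)$ lies *over* $z$. The subgraph of $\Gamma$ induced by the vertices over $V$ is written $\Gamma[V]$. For $Z\subset V$, let $\mathcal C(Z,V)$ be the set of sites carrying a vertex connected in $\Gamma[V]$ to a vertex over $Z$. A site $w$ *reaches distance $n$* if $\mathcal C(w,\mathbb Z^d)$ contains a site at distance at least $n$ from $w$.

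A *system of length $k$* is a sequence of such graphs, indexed by $j\in\mathbb N$, each equipped with $\sigma$-fields $(\mathcal F_z)_{z\in\mathbb Z^d}$. We omit the index $j$ and write $\mathcal F_A=\bigvee_{z\in A}\mathcal F_z$. We require two properties.

- An edge between vertices over $y$ and $z$ can be present only if $|y-z|\le k$. Its presence is $\mathcal F_{\{y,z\}}$-measurable.
- If $A$ and $A'$ are finite and at distance at least $2$, the supremum of $|P(E\cap E')-P(E)P(E')|$ over $E\in\mathcal F_A$ and $E'\in\mathcal F_{A'}$ tends to $0$ as $j\to\infty$.

Fix a free ultrafilter on $\mathbb N$. An event of the system is a sequence $E=(E_j)$, and $\mathbf P(E)$ is the limit of $P(E_j)$ along the ultrafilter. Define $\mathbf E$ likewise for uniformly bounded variables. Then $\mathbf P$ is finitely additive, and for $A,A'$ as above, $\mathcal F_A$ and $\mathcal F_{A'}$ are exactly independent under $\mathbf P$. We only apply $\mathbf P$ to finite decompositions. Arguments conditional on a graph are made for each $j$, before taking the limit.

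By considering the first exit of a path from $B$, we see that for $Z\subset B\subset V$,
$$\{\mathcal C(Z,V)=B\}=\{\mathcal C(Z,V\cap B^{[k]})=B\}\in\mathcal F_{B^{[k]}}.\tag{3}$$

To make $z$ a *hub of radius $r$* is to join every vertex over $z$ to every other vertex over $\Lambda(z,r)$. Let $\Gamma(r,p)$ be obtained by making each site such a hub with probability $p$, independently of everything else. We add the hub indicator of $z$ to $\mathcal F_z$. This gives a system of length $\max(k,r)$.

The expectation of a bounded quantity depending on finitely many sites is a polynomial in $p$, whose degree and coefficients are bounded uniformly in $j$. Russo's formula therefore passes to the limit. Finally, set
$$\theta_n(\Gamma)=\sup_w\mathbf P(w\text{ reaches distance }n).$$

### 2.3. Proof of key inequalities

**Proposition 2.4.** *Let $\Gamma$ be a system of length $1$ and let $p\in(0,1]$. If $\theta_n(\Gamma(1,p))\to0$, then $\theta_n(\Gamma)=O(n^{-d})$.*

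**Ideas of the proof.** Duminil-Copin and Tassion [7] count the exits of a cluster from a finite set. Their differential inequality adapts to our setting (Lemma 2.8). The Simon–Lieb inequality does not, because the conditional law next to an explored set is uncontrolled.

We use hubs to deal with the paths that run along that set. Lemma 2.7 reduces the problem to clusters having at most $N$ contacts with it. Lemma 2.6 lowers $N$ to about $\eta^{-1}\ln N$, where $\eta$ is the density of hubs. After two such reductions, we can afford a hub at every remaining contact (Lemma 2.5).

For finite $A,V$ and $w\in V$, let $F(w,V,A;N,n)$ be the event that $\mathcal C(w,V)$ contains a site at distance at least $n$ from $w$ and contains at most $N$ sites of $A^{[1]}$. Let $\Theta_{N,n}(\Gamma)$ be the least nonnegative number such that
$$\mathbf P\big(E\cap F(w,V,A;N,n)\big)\le\Theta_{N,n}(\Gamma)\,\mathbf P(E)$$
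for all such $w,V,A$ and all $E\in\mathcal F_A$. In the lemmas below, $\eta\in(0,1)$ and $N\ge1$.

**Lemma 2.5.** *If $\Gamma$ has length $k$, then $\Theta_{N,n}(\Gamma)\le\eta^{-N}\theta_n(\Gamma(k+1,\eta))$.*

*Proof.* Delete from $\Gamma[V]$ the edges having an endpoint over $A^{[1]}$. Let $H$ be the event that, in the remaining graph, $w$ can be made to reach distance $n$ by turning at most $N$ sites of $V$ into hubs of radius $k+1$.

The event $F(w,V,A;N,n)$ implies $H$: use the sites of $\mathcal C(w,V)\cap A^{[1]}$. Since $H\in\mathcal F_{V\setminus A^{[1]}}$, it is independent of $E$. Given a graph for which $H$ occurs, a fixed suitable set consists of hubs with probability at least $\eta^N$. Thus $\eta^N\mathbf P(H)\le\theta_n(\Gamma(k+1,\eta))$. ∎

**Lemma 2.6.** *Let $\Gamma$ have length $k\le4$. Let $J=\lceil\eta^{-1}\ln(4N+4)\rceil$ and $n\ge250NJ$. Then*
$$\Theta_{N,n}(\Gamma)\le cNJ^d\,\Theta_{J,\,n/(50N)}(\Gamma(k+1,\eta)).$$

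*Proof.* Put $\Gamma'=\Gamma(k+1,\eta)$ and $n'=n/(50N)\ge5J$. In this proof, "hub" refers only to the new hubs. Fix $w,V,A,E$. Write $F=F(w,V,A;N,n)$ and $V^\circ=V\setminus(A^{[1]}\cup\{w\})$.

*Step 1: ordering the contacts.* Start with $z_0=w$ and $B_{-1}=\varnothing$. Given $z_0,\dots,z_i$, set
$$V_i=V^\circ\cup\{z_0,\dots,z_i\},\qquad B_i=\mathcal C(w,V_i),$$
where connections are in $\Gamma$. Let $z_{i+1}$ be the lexicographically first $z\in V\setminus V_i$ such that $z\in\mathcal C(w,V_i\cup\{z\})$. If there is none, stop and put $I=i$. Then $B_I=\mathcal C(w,V)$, and $I\le N$ on $F$.

As in (3), the event
$$E_{i,B,z}=\{I\ge i,\ B_{i-1}=B,\ z_i=z\}$$
can be decided by running the procedure in $V\cap B^{[k]}$ (it is deterministic for $i=0$). So it belongs to $\mathcal F_{B^{[k]}}$.

*Step 2: a long piece.* Condition on a graph for which $F$ occurs, and take a path in $\Gamma[V]$ from $w$ to distance at least $n$. Along it, the distance to $w$ takes at least $n/4$ values. The sites at distance less than $2n'$ from some $z_i$ account for at most $(N+1)(4n'+1)\le n/5$ values.

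The path therefore contains a vertex $v$ whose site is at distance at least $2n'$ from every $z_i$. Following the path backward, we see that $v$ is connected in $\Gamma[V^\circ]$ to a vertex within distance $k$ of some $z_i$.

Let $U$ be the cluster of $v$ in $\Gamma'[V^\circ]$, and let $\overline U$ be its set of sites. For any set $Y$ determined by $\Gamma$,
$$P\big(\#(\overline U\cap Y)\ge J\text{ and }\overline U\cap Y\text{ contains no hub}\mid\Gamma\big)\le(1-\eta)^J.\tag{4}$$
Indeed, on this event $U$ coincides with the cluster computed without the hubs of $Y$. That cluster is independent of those hubs.

Apply (4) to the sets $\Lambda(z_i,5J)$ and $B_{i-1}^{[k+1]}$, for $0\le i\le I$. With conditional probability at least $1-2(N+1)e^{-\eta J}\ge1/2$, each of these sets that contains $J$ sites of $\overline U$ also contains a hub of $\overline U$. Assume that this holds.

*Step 3: the earliest contact.* Let $i$ be the least index such that $z_i$ is within distance $k+1$ of $\overline U$.

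The cluster $U$ contains a path, with steps of length at most $5$, from $\Lambda(z_i,5)$ to the outside of $\Lambda(z_i,5J)$. Hence $\overline U$ has at least $J$ sites in $\Lambda(z_i,5J)$, and one of them, say $w'$, is a hub. All vertices over $w'$ are connected to each other, so $\mathcal C(w',V^\circ)=\overline U$ in $\Gamma'$. The site of $v$ is at distance at least $2n'-5J\ge n'$ from $w'$.

We claim that $\overline U\cap B_{i-1}^{[k+1]}$ contains no hub. Otherwise, some $x\in B_{i-1}$ is within distance $k+1$ of a hub of $\overline U$. By minimality of $i$, the site $x$ is not one of $z_0,\dots,z_{i-1}$. So $x\in V^\circ$, and all vertices over $x$ belong to $U$.

Take a path in $\Gamma[V_{i-1}]$ from $w$ to $x$. After its last visit to $\{z_0,\dots,z_{i-1}\}$, it lies in $\Gamma[V^\circ]$, hence in $U$. This contradicts the minimality of $i$ and proves the claim.

It follows that $\#(\overline U\cap B_{i-1}^{[k+1]})<J$. Since $\overline U$ avoids $A^{[1]}$, the event $F(w',V^\circ,A\cup B_{i-1}^{[k]};J,n')$ occurs for $\Gamma'$.

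*Step 4: summation.* Writing $F'$ for the events associated with $\Gamma'$, we have proved
$$\tfrac12\mathbf P(E\cap F)\le\sum_{0\le i\le N}\ \sum_{B,z}\ \sum_{w'\in V^\circ\cap\Lambda(z,5J)}\mathbf P\big(E\cap E_{i,B,z}\cap F'(w',V^\circ,A\cup B^{[k]};J,n')\big).$$
The event $E\cap E_{i,B,z}$ belongs to $\mathcal F_{A\cup B^{[k]}}$. For fixed $i$, the events $E_{i,B,z}$ are disjoint. The sum is thus at most $(N+1)(10J+1)^d\,\Theta_{J,n'}(\Gamma')\,\mathbf P(E)$. ∎

For the rest of this subsection, $\Gamma$ has length $1$ and $\Gamma_t=\Gamma(2,t)$. Fix a site $o$. For a finite set $W\ni o$, define
$$X=\mathcal C(o,W)^{[2]}\setminus W\quad\text{(computed in }\Gamma_t\text{)},\qquad\varphi_t(W)=\mathbf E(\#X).$$
The first site outside $W$ of any path from $o$ belongs to $X$.

**Lemma 2.7.** *Let $J\ge1$ and $n\ge2J+4$ be integers, and let $o\in W\subset\Lambda(o,n)$. Then*
$$\mathbf P(o\text{ reaches distance }2n\text{ in }\Gamma)\le c\,\varphi_\eta(W)\Big(\frac1{\eta N}+e^{-\eta J/2}+J^d\sup_{t\le\eta}\Theta_{N,n/2}(\Gamma_t)\Big).$$

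*Proof.* The function $t\mapsto\varphi_t=\varphi_t(W)$ is nonnegative and nondecreasing. Fix $t\in[\eta/2,\eta]$ with $\varphi_t'\le2\varphi_\eta/\eta$. In $\Gamma_t$, put
$$\mathcal C=\mathcal C(o,W),\qquad V=\Lambda(o,2n)\setminus X,\qquad Z=\mathcal C^{[3]}\cap\mathcal C(\partial\Lambda(o,2n),V).$$

*Step 1: $Z$ is small.* For $y\in Z$, choose $u\in\mathcal C^{[2]}$ with $|u-y|\le1$. Either $u\in X$ or $u\in W$. In the second case, making $u$ a hub creates a path from $o$ to $\partial\Lambda(o,2n)$ that avoids the current set $X$. It therefore strictly enlarges $X$.

By Russo's formula, the expected number of sites with this property is at most $\varphi'_t$. Hence $\mathbf E(\#Z)\le3^d(\varphi_t+\varphi'_t)$, and
$$\mathbf P(\#Z>N)\le c\varphi_\eta/(\eta N).\tag{5}$$

*Step 2: a hub follows each exit.* When $o$ reaches distance $2n$ in $\Gamma$, choose a path $\gamma$ in $\Gamma[\Lambda(o,2n)]$ from $o$ to the boundary, as a function of $\Gamma$ alone. If $\gamma$ visits $z\in\Lambda(o,n+2)$, let $Y_z$ be the set of sites of $\Lambda(z,J)$ that it visits after its last visit to $z$. Then $\#Y_z\ge J$.

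Given $\Gamma$, the event $\{z\in X\}$ is increasing in the hubs, while the absence of hubs in $Y_z$ is decreasing. Harris's inequality and a sum over $z$ give
$$\mathbf P(\gamma\text{ exists and visits some }z\in X\text{ with no hub in }Y_z)\le e^{-\eta J/2}\varphi_\eta.\tag{6}$$

*Step 3: the remaining event.* Suppose that $\gamma$ exists and that the events in (5) and (6) fail. Let $z$ be the last site of $X$ on $\gamma$, and let $w\in Y_z$ be a hub. Then $w\in X^{[J]}\cap V$, and $\mathcal C(w,V)$ meets $\partial\Lambda(o,2n)$, which is at distance at least $n-2-J\ge n/2$ from $w$.

Since $w$ is a hub, $\mathcal C(w,V)\subset\mathcal C(\partial\Lambda(o,2n),V)$. As $\#Z\le N$, the event $F(w,V,\mathcal C^{[2]};N,n/2)$ occurs.

On $\{\mathcal C=B\}\in\mathcal F_{B^{[2]}}$, the sets $X$ and $V$ are deterministic. Summing over $B$ and $w$ bounds the probability of the remaining event by $(2J+1)^d\varphi_t\,\Theta_{N,n/2}(\Gamma_t)$. ∎

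**Lemma 2.8.** *Let $n\ge1$ be an integer, and let $\varphi_*=\min\{\varphi_\eta(W):o\in W\subset\Lambda(o,n)\}$. If $\theta:=\theta_n(\Gamma_\eta(3,\eta))\le1/2$, then $\min(1,\varphi_*)\le c\theta/\eta$.*

*Proof.* We follow [7]. Put $\Lambda=\Lambda(o,n)$. In $\Gamma_\eta(3,s)$, let
$$\mathcal G=\mathcal C(\partial\Lambda,\Lambda),\qquad f(s)=\mathbf P(o\in\mathcal G).$$
Consider the event $\{\mathcal G=B\}$, where $o\notin B$, and set $W=\Lambda\setminus B^{[4]}$. By (3), this event is independent of $\mathcal F_W$.

If $o\in W$, compute $X$ in $\Gamma_\eta[W]$. Every $z\in X$ belongs to $B^{[4]}\cap\Lambda(o,n-3)$. Choose $u\in B^{[3]}$ with $|u-z|\le1$. A hub of radius $3$ at $u$ would connect $o$ to $\partial\Lambda$. So at least $3^{-d}\#X$ sites are pivotal.

If $o\notin W$, the same construction with $z=o$ gives one pivotal site. By Russo's formula,
$$f'(s)\ge3^{-d}(1-f(s))\min(1,\varphi_*).$$
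Integrate over $[0,\eta]$ and use $f\le\theta\le1/2$. ∎

**Lemma 2.9.** *There are $\kappa>0$ and $N_0$, depending only on $d$, with the following property. Let $N\ge N_0$, $p=(\ln N)^{-\kappa}$, $m\ge1$ and $n\ge N^2m$. If $\theta_m(\Gamma(1,p))\le N^{-3}$, then*
$$\theta_{3n}(\Gamma)\le N^{-1/2}\,\theta_n(\Gamma(1,p)).$$

*Proof.* Let $\eta=(\ln N)^{-1/2}$, $v=11^d$ and $\kappa=1/(3v)$. Every system used below can be coupled as a subgraph of $\Gamma(5,4\eta)$. We first compare the latter with $\Gamma(1,p)$.

Take independent Bernoulli variables $\omega_{z,y}$, for $|z-y|\le5$, of parameter $(4\eta)^{1/v}$. Put a hub of radius $5$ at $z$ if $\omega_{z,y}=1$ for all $y$. Put a hub of radius $1$ at $y$ if $\omega_{z,y}=1$ for some $z$. The large hubs are i.i.d. of density $4\eta$. The small hubs are i.i.d. of density at most $v(4\eta)^{1/v}$, which is at most $p$ for large $N$. The small hubs realize every connection made by a large one. Hence $\theta_r(\Gamma(5,4\eta))\le\theta_r(\Gamma(1,p))$ for all $r$.

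Let $n_1=\lceil n\rceil$ and $t\le\eta$. Starting from $\Gamma_t$, apply Lemma 2.6 twice and then Lemma 2.5. The successive values of $J$ are
$$J_1=O\big((\ln N)^{3/2}\big),\qquad J_2=O\big((\ln N)^{1/2}\ln\ln N\big).$$
In particular, $\eta^{-J_2}=N^{o(1)}$. For large $N$, the conditions on the distances hold, and the final distance $n_1/(5000NJ_1)$ exceeds $m$. Thus
$$\Theta_{N,n_1/2}(\Gamma_t)\le cNJ_1^{d+1}J_2^d\,\eta^{-J_2}\,\theta_m(\Gamma(1,p))\le N^{-2+o(1)}.$$

Lemma 2.7 with $J=\lceil(\ln N)^2\rceil$ now shows that $o$ reaches distance $2n_1$ with probability at most $N^{-1+o(1)}\varphi_*$. Since $cN^{-3}/\eta<1$, Lemma 2.8 gives $\varphi_*\le c\,\theta_n(\Gamma(1,p))/\eta$. These bounds are uniform in $o$ and $\Gamma$, and $2n_1\le3n$. ∎

*Proof of Proposition 2.4.* Given $T_0$, set
$$T_{i+1}=T_i^{1+1/(13d)},\qquad N_i=T_i^{1/6},\qquad p_i=(\ln N_i)^{-\kappa}.$$
Take $T_0$ large, so that in particular $\sum p_i\le p$. Let $\Gamma^i=\Gamma(1,\sum_{l\ge i}p_l)$, and choose $\ell\ge1$ with $\theta_\ell(\Gamma(1,p))\le T_0^{-d}$. We prove by induction that
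$$\theta_{\ell x}(\Gamma^i)\le x^{-d}\qquad(1\le x\le T_i).\tag{7}$$

The case $i=0$ follows from the choice of $\ell$. Assume (7) for some $i$. The system $\Gamma^{i+1}(1,p_i)$ is dominated by $\Gamma^i$. Apply Lemma 2.9 to $\Gamma^{i+1}$, with $N=N_i$, $m=\ell T_i^{1/2}$ and $n=\ell T_i/3$. It gives
$$\theta_{\ell T_i}(\Gamma^{i+1})\le3^dT_i^{-d-1/12}\le T_{i+1}^{-d}.$$
This proves (7) at rank $i+1$ for $T_i\le x\le T_{i+1}$. Smaller values of $x$ are covered by monotonicity. Since every $\Gamma^i$ contains $\Gamma$, the proposition follows. ∎

### 2.4. Proof of Theorem 1.1

We need a gluing lemma. Its proof is the halving argument of Benjamini and Tassion [2].

Let $H$ be a deterministic graph on $\mathbb Z^d\times\mathbb N$ whose edges have length at most $1$. Let $r\ge1$ be an integer and let $m\ge2$ be even. For $x\in r\mathbb Z^d$, let $v_x$ be the first vertex over $\Lambda(x,r)$, in a fixed enumeration, that is connected in $H$ to a vertex over $\partial\Lambda(x,3mr)$, if there is one. A *junction* at $x$ joins all vertices over $\Lambda(x,2r)$ to one another.

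**Lemma 2.10.** *Assume that $v_x$ exists for all $x\in r\mathbb Z^d\cap\Lambda(0,mr)$. Add junctions to $H[\Lambda(0,4mr)]$ at these points, independently with probability $p>0$. Then all the $v_x$ with $|x|\le mr/2$ lie in one cluster, with probability tending to $1$ as $m\to\infty$, uniformly in $H$ and $r$.*

*Proof.* Let $I=\lceil d\log_2(2m+1)\rceil$, $k=\lfloor m/(2I)\rfloor$ and $m_i=m-ik$. It suffices to add the junctions in $I$ independent rounds of density $p/I$. After $i$ rounds, call a cluster *counted* if it contains some $v_x$ with $|x|\le m_ir$. Call it *inner* if it contains some $v_x$ with $|x|\le m_{i+1}r$. Let $n_i$ be the number of counted clusters.

If there is only one inner cluster, then $n_{i+1}=1$. Otherwise, let $U\ne U'$ be inner clusters, and let $l$ be an integer with $m_{i+1}<l\le m_i$. Both clusters have a vertex over $\partial\Lambda(0,lr)$.

Since $d\ge2$, there is a sequence $x_0,\dots,x_q$ in $r\mathbb Z^d\cap\partial\Lambda(0,lr)$, with steps of length $r$, whose ends are within distance $r$ of these two vertices. List the vertex of $U$, then $v_{x_0},\dots,v_{x_q}$, then the vertex of $U'$. Consider the first place where this list leaves $U$. It gives a point of $r\mathbb Z^d\cap\partial\Lambda(0,lr)$ at which a junction would merge $U$ with another counted cluster.

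There are $k$ values of $l$. So, with conditional probability at least $1-(2m+1)^d(1-p/I)^k$, every inner cluster merges with another counted cluster in the next round. In that case $n_{i+1}\le n_i/2$. Hence $n_I=1$, except with probability at most $I(2m+1)^d(1-p/I)^k$. This tends to $0$, and $m_I\ge m/2$. ∎

We now associate graphs with $\xi$. Given $R>0$, set
$$a=(2C+3)R,\qquad Q_z=a\big(z+(-\tfrac23,\tfrac23)^d\big).$$
Fix a dense sequence $(q_i)$ in $(-\frac23,\frac23)^d$, and represent the vertex $(z,i)$ by the point $a(z+q_i)$. In the graph $G_R$, two vertices over $y$ and $z$ are adjacent if $|y-z|\le1$ and their points are connected in $\Sigma_{\le R}\cap(Q_y\cup Q_z)$.

Let $\mathcal F_z$ be generated by $\xi\cap((Q_z+B(0,R))\times(0,R])$. If $|y-z|\ge2$, the corresponding sets of centers are at distance at least $CR$. Under M$_0$, the sequence $\Gamma=(G_{2^j})_j$ is therefore a system of length $1$. It is invariant in law under $\mathbb Z^d$.

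A path in $\Sigma_{\le R}$ can be cut into finitely many pieces, each contained in one cube. It thus yields a path in $G_R$. With Lemma 2.1, this gives, for large $L$,
$$\pi(La)\le cL^{d-1}P\big(0\text{ reaches distance }L/\sqrt d-2\text{ in }G_R\big)+cL^dh(R).\tag{8}$$

*Proof of Theorem 1.1.* If (b) holds, then $h(2\beta)\le\pi(\beta)\to0$. Lemma 2.2 gives (a) and the assertion on moments.

If (a) holds, then $R_0\le M<\infty$ a.s., so $h(r)\to0$. It therefore remains to prove the following claim.

*Claim. If $h(r)\to0$ and* (b) *fails, then for every $\varepsilon>0$ there is $\nu\in\mathcal M$ with $\|\nu\|=\varepsilon$ such that $\xi^\nu$ percolates.*

*Step 1: long clusters have positive density.* Put
$$p=1-\exp\big(-\tfrac\varepsilon2(4\sqrt d)^{-d}\big),\qquad H=\Gamma(1,p).$$
If $\theta_n(H)\to0$, then Proposition 2.4 and (8) give $\liminf\pi=O(1/L)$ for all large $L$. By Lemma 2.2, (b) would hold. Hence $\theta_n(H)$ decreases to some $\delta>0$.

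*Step 2: long clusters meet most boxes.* Let $\delta_0$ and $K_0$ be given by Lemma 2.3. Choose $m$ so that the failure probability in Lemma 2.10 is at most $\delta_0/4$, and put $\delta'=\delta_0/(8(2m+1)^d)$. Choose positive integers $q$ and $\ell$ with
$$(1-\delta)^q\le\delta'/2,\qquad\theta_\ell(H)-\delta\le\delta'/(2q),$$
and let $r=4q\ell$.

The sites $4i\ell e_1$, for $1\le i\le q$, reach distance $\ell$ independently under $\mathbf P$, each with probability at least $\delta$. Each of them reaches distance $\ell$ but not $4mr$ with probability at most $\delta'/(2q)$. Thus $\mathbf P(v_0\text{ exists in }H)\ge1-\delta'$.

We can therefore fix $R=2^j$ such that each $v_x$ exists in $G_R(1,p)$ with probability at least $1-2\delta'$, and such that $\alpha_{K_0}(2^i)\le\delta_0$ for all $i\ge j$.

*Step 3: realizing hubs and junctions by balls.* For $k\in\{1,r\}$, let $\nu_k$ be the measure of norm $\varepsilon/2$ concentrated at the radius $4\sqrt d\,ka$. Put $\nu=\nu_1+\nu_r$.

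Select $x\in k\mathbb Z^d$ if the cube $a(x+k[-\frac12,\frac12)^d)$ contains the center of a $\nu_k$-ball. These selections are independent and have probability $p$. Such a ball contains $Q_z$ for every $z\in\Lambda(x,2k)$. Use the selected points as hubs when $k=1$, and as junctions when $k=r$. Every edge of the resulting graph then joins two points in the same component of the union of the balls of $\xi^\nu$.

*Step 4: percolation.* Call $y\in\mathbb Z^2$ good if the hypothesis and the conclusion of Lemma 2.10 both hold for the boxes centered at $mry$. By Step 2,
$$P(y\text{ is bad})\le2\delta'(2m+1)^d+\delta_0/4=\delta_0/2.\tag{9}$$
Lemma 2.3 applies with $b=mra$ and provides an infinite good path.

If $y$ and $y'$ are good neighbors, their distinguished clusters share the vertex $v_x$ with $x=mr(y+y')/2$. So $\xi^\nu$ has an unbounded component a.s. This component is open, so it contains a rational point. By stationarity, $\xi^\nu$ percolates. ∎

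## 3. Proofs of Theorem 1.2 and Proposition 1.4 (generic rays and small densities)

*Proof of Theorem 1.2.* If $h$ does not tend to $0$, then $\xi$ percolates and there is nothing to prove. Assume that $h(r)\to0$. The same then holds for each $\xi^\nu$ with $\nu\in\mathcal M$.

Let $\mathcal S$ be the set of $\nu$ for which $\xi^\nu$ is strongly subcritical. It is open, by Lemma 2.2 and the inequality $\nu'\le\nu+|\nu'-\nu|$. Let $\mathcal P$ be the interior of the set of $\nu$ for which $\xi^\nu$ percolates. We show that $\mathcal S\cup\mathcal P$ is dense.

Let $\nu_0\notin\mathcal S$ and $\varepsilon>0$. Apply the construction of Section 2.4 to $\xi^{\nu_0}$, taking $j$ so large that the bound on $\alpha_{K_0}$ also holds for $\xi$. It gives a measure $\bar\nu=\nu_0+\nu_1+\nu_r$ at distance $\varepsilon$ from $\nu_0$.

Given $\nu'\in\mathcal M$, thin the three Poisson processes with retention probability $d(\nu'\wedge\bar\nu)/d\bar\nu$. All radii are at least $1$, so the probability that this changes the state of a given $y\in\mathbb Z^2$ is at most $cb^d\int x^d|\nu'-\bar\nu|(dx)$. By (9), Lemma 2.3 still applies if $\nu'$ is close enough to $\bar\nu$. Then $\xi^{\nu'}$ percolates. Thus $\bar\nu\in\mathcal P$.

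By Baire's theorem, the measures $\nu$ such that $u\nu\in\mathcal S\cup\mathcal P$ for every positive rational $u$ form a dense $G_\delta$. For such a $\nu$ and for $t<t_c(\nu)$, choose a rational $u\in(t,t_c(\nu))$. Then $u\nu\in\mathcal S$, and so $t\nu\in\mathcal S$. ∎

*Proof of Proposition 1.4.* We use Theorem 2.7 of [9], in the form in which it is applied in the proof of Theorem 1.3 there. It says that for each $D'>0$ there is $D=D(d,C,D')>0$ such that B0 and B1 imply $\pi_0(\beta)\le D'$ for all large $\beta$. Take $D'=\delta_1/2$.

If $R_0<\infty$ a.s., then $h(r)\to0$. Lemma 2.1 gives $\pi\le\pi_0+4^dh$, and Lemma 2.2 gives all the conclusions.

Otherwise, Lemma 2.1 gives $P(\Sigma=\mathbb R^d)\ge4^{-d}P(R_0=\infty)>0$. By B0, an event depending on a set $B(0,r)\times(0,r]$ is independent of its distant translates. Hence $\xi$ is ergodic, and this probability equals $1$. ∎

## 4. Proof of Theorem 1.3 (necessity of a mixing rate)

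For $n\ge1$, let $w_n=n^{-1/(d-1)}$. A *shell of order $n$* with center $x$ is the set
$$\{y:\ 2^n\le\|y-x\|\le2^n(1+w_n)\}.$$
Place the centers of the shells of order $n$ according to independent Poisson processes of density $\epsilon\,2^{-nd}/n$. Take an independent Poisson process of unit balls of density $\lambda$. Let $\xi$ consist of those balls that meet no shell.

*Mixing.* For $r\ge1$, the probability that a shell with $2^n>r$ meets $B(0,Kr)$ is at most
$$c_K\,\epsilon\sum_{2^n>r}\frac{w_n+r2^{-n}}n\le c_K'\,\epsilon\,(1+\ln r)^{-1/(d-1)}.\tag{10}$$
If these shells are ignored, the resulting process has range of dependence at most $4r+2<7r$. Therefore $\alpha_K(r)$ satisfies a bound of the same form as (10).

*Failure of* (b). Call $y\in\mathbb Z^2$ good if $y+[-1,1]^d\subset\Sigma$. Take $\lambda$ large and $\epsilon$ small. By (10), the assumptions of Lemma 2.3 hold with $b=1$. Its first item gives $\pi(\tau^i)\ge1/2$ for all $i\ge1$.

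*Validity of* (a). Let $\nu\in\mathcal M$. Let $\Sigma'$ be the union of the added balls, and let $\pi_0'$ be the function $\pi_0$ associated with them. Proposition 2.1 of [9], applied to a Poisson process, gives a constant $\widetilde D=\widetilde D(d)$ such that
$$\pi_0'(8\beta)\le\widetilde D\,\pi_0'(\beta)^2+\widetilde D\int_{[\beta,8\beta]}r^d\nu(dr).$$
Moreover, $\pi_0'(\beta)=0$ for $\beta<1$. If $\widetilde D^2\|\nu\|\le1/4$, induction gives $\widetilde D\pi_0'\le1/2$, and then $\sum_{j\in\mathbb Z}\pi_0'(2^j)<\infty$.

Let $b_n$ be the largest power of $2$ not exceeding $2^nw_n/4$. This sequence takes each value a bounded number of times. Let $p_n$ be the probability that $\Sigma'_{\le2^n}$ crosses a fixed shell of order $n$. In that event, either $\Sigma'_{\le b_n}$ crosses the shell, or a ball with radius in $(b_n,2^n]$ meets it. Hence
$$p_n\le c\,w_n^{-(d-1)}\pi_0'(b_n)+c\,2^{n(d-1)}\int_{(b_n,2^n]}r\,\nu(dr).$$
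Since $w_n^{d-1}=1/n$, we get
$$\sum_n\frac{p_n}n\le c\sum_n\pi_0'(b_n)+c\int r\sum_{n:\,b_n<r}b_n^{d-1}\,\nu(dr)<\infty.$$

Consider the shells of order $n$ centered in $B(0,2^n)$, for all $n$. They surround the origin, and there are a.s. infinitely many of them because $\sum1/n=\infty$. By the last estimate, only finitely many are crossed by the corresponding set $\Sigma'_{\le2^n}$.

An added ball $B(x,r)$ with $r>2^n$ that meets such a shell satisfies $\|x\|<4r$. Only finitely many added balls satisfy this inequality, because $\|\nu\|<\infty$. So some shell surrounding the origin is not crossed by $\Sigma'$. Since $\Sigma$ avoids every shell, $\xi^\nu$ does not percolate. ∎

## 5. Proof of Theorem 1.5 (multiscale percolation)

The vanishing of all the coefficients $\alpha_K(r)$ is preserved by scaling and by independent superposition. So it holds for $\xi(t)$. Fix $t<t'<t_c$. The process $\xi(t')$ contains $\xi(t)$ together with an independent Poisson process of intensity $(t'-t)\,dx\,\nu(dr)$. Since $\xi(t')$ does not percolate, $h(r)\to0$ for $\xi(t)$.

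Let $G_R$ be the graphs associated with $\xi(t)$ in Section 2.4. The constant sequence $\Gamma=(G_1)$ is a system of length $1$, with $a=2C+3$.

Split the extra Poisson process into $5^d$ i.i.d. parts, indexed by $\mathbb Z^d/5\mathbb Z^d$. Declare $z$ a hub if the cube $a(z+[-2,2]^d)$ is covered by those balls of the part indexed by $z$ that are centered in this cube. These events are independent and have a common probability $p>0$. Reaching distance $n$ is increasing in the hub indicator at $0$, so
$$p\,\theta_n(\Gamma(1,p))\le P\big(M\ge(n-1)a\text{ for }\xi(t')\big)\longrightarrow0.$$
Proposition 2.4 gives $\theta_n(\Gamma)=O(n^{-d})$.

We conclude by scaling, as in [3]. For $R=\sigma^j$, the process $R^{-1}\xi(t)$ has the law of the part of $\xi(t)$ formed by the levels $n\ge j$. Thus $G_R$ is stochastically dominated by $G_1$. By (8),
$$\pi(La\sigma^j)\le O(1/L)+cL^dh(\sigma^j),$$
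uniformly in $j$. Letting $j\to\infty$ and then $L\to\infty$ gives $\liminf\pi=0$. Lemma 2.2 completes the proof. ∎
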